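\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tX}{\tilde X}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Conserved quantities under weak decay]{Quasi-local conserved quantities at spatial infinity: dynamics, finiteness and invariance under weak decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Chen--Wang--Yau center of mass and angular momentum on initial data with $g-\delta=o(r^{-1/2})$ and $k=o(r^{-3/2})$. We solve the optimal isometric embedding equation on large spheres and prove the dynamical formulas for both quantities, with matter and with arbitrary bounded lapse and shift. These formulas were known for vacuum data with decay $O(r^{-1})$, and there only conditionally unless the data have a second order expansion. We then find two sharp thresholds. If vacuum data decay at rate $q$ and their odd part at rate $q'$, the total quantities are finite when $q+q'>2$, and the angular momentum can diverge when $q+q'=2$, in particular for $q=q'=1$. The total angular momentum is independent of the asymptotically flat chart when $q>2/3$. For each $q\in(1/2,2/3]$ there is a vacuum initial data set on which its third component takes every real value as the chart varies.
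\end{abstract}
\maketitle

\section{Introduction}

The ADM energy-momentum of an isolated gravitating system is a geometric invariant as soon as the metric approaches the flat one faster than $r^{-1/2}$ \cite{ADM,Bartnik}. Angular momentum and center of mass are more delicate. Their flux integrals carry an extra power of $r$, and they are usually controlled by the parity conditions of Regge and Teitelboim \cite{RT,BOM}. Without such conditions they can diverge \cite{Huang}, and they can be non-zero on slices of the Minkowski spacetime \cite{CHWY}.

Chen, Wang and Yau \cite{CWY} proposed a definition based on the optimal isometric embeddings of \cite{WY2}. It assigns a center of mass $C$ and an angular momentum $J$ to a 2-surface, and the total quantities are the limits along large spheres. For vacuum data of \emph{order one}, meaning that $g$ and $k$ have expansions in integer powers of $r$ through $r^{-2}$ and $r^{-3}$, they proved that the limits are finite and that under the Einstein evolution
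\begin{equation}\label{dyn}
\partial_tC^i=\frac{p^i}{e},\qquad \partial_tJ_i=0,
\end{equation}
where $p=(e,p^i)$ is the ADM energy-momentum. Their most general result \cite[Theorem 10.2]{CWY} gives \eqref{dyn} for vacuum data with $g-\delta=O(r^{-1})$ and $k=O(r^{-2})$, lapse $1+O(r^{-1})$, and shift $O(r^{-1})$ with a homogeneous leading term. It assumes that the limits are finite initially. It also assumes that the optimal embeddings exist and are unique, a point left to a later paper; we know of no published proof.

We first extend these results to the whole range in which the ADM energy-momentum is used. Below, \emph{asymptotically flat} means that $g-\delta=o(r^{-1/2})$ and $k=o(r^{-3/2})$ with derivatives, that the matter density is $o(r^{-3})$, and that $p$ exists and is future timelike. The data have \emph{rate} $q\in(\frac12,1]$ if these three bounds improve to $O(r^{-q})$, $O(r^{-1-q})$ and $O(r^{-2-2q})$. See Definition \ref{AF}.

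\vskip 8pt
\noindent{\bf Theorem A} (Theorems \ref{existence} and \ref{evolution})
{\it Every large coordinate sphere in an asymptotically flat initial data set has a unique normalized optimal isometric embedding near the round one, with observer in a fixed ball about $p/|p|$. If the data evolve by the Einstein equation through asymptotically flat data, with stress-energy tensor $o_3(r^{-3})$ and with lapse $N$ and shift $\beta$ in $O_5(1)$, then on the sphere of radius $r$
\[
\partial_tC^i=\overline N_r\,\frac{p^i}{e}-\overline\beta{}^i_r+o(1),\qquad \partial_tJ_i=o(1),
\]
where the bars denote averages over the sphere. In particular, if $N\to1$ and $\beta\to0$ and the total quantities exist at one time, then they exist at all times and satisfy \eqref{dyn}.}
\vskip 8pt

There is no parity condition here, and $N$ and $\beta$ may have direction-dependent limits. One would like to drop the assumption that the limits exist at one time. The next theorem shows that this is impossible and locates the threshold.

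\vskip 8pt
\noindent{\bf Theorem B} (Theorems \ref{finite} and \ref{divergent})
{\it Suppose that vacuum data have rate $q$, and that the odd part of $g$ and the even part of $k$ are $O_6(r^{-q'})$ and $O_5(r^{-1-q'})$. If $q+q'>2$, then the total center of mass and angular momentum are finite and are given by the ADM and Beig--\'O Murchadha integrals. For every $q\in(\frac12,1]$ there are complete vacuum data with $q+q'=2$ on which $J$ diverges like $\log r$.}
\vskip 8pt

For $q=1$ the example has homogeneous leading terms. So the second order expansion in the finiteness theorem of \cite{CWY} cannot be omitted, and the logarithmic bound in \cite[Lemma 7.5]{CWY} has the right order. We also give a necessary and sufficient condition for finiteness when the leading terms are homogeneous.

The quantities of \cite{CWY} depend on a chart only through the spheres that it provides and the position of the reference embedding. Whether the limit of $J$ depends on the spheres turns out to be governed by a new exponent.

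\vskip 8pt
\noindent{\bf Theorem C} (Corollary \ref{charts} and Theorem \ref{ambiguous})
{\it The existence and the value of the total angular momentum are the same, up to the asymptotic rotation, in all charts of rate greater than $\frac23$. For every $q\in(\frac12,\frac23]$ there is a complete vacuum initial data set with the following property: for each $d\in\R$ it has a chart of rate $q$ in which the total angular momentum is $(0,0,d)$.}
\vskip 8pt

More precisely, in a spacetime of rate $q$ one may displace the sphere of radius $r$ by $o(r^{2q-1})$, in space or in time, without changing the limit (Theorem \ref{invariance}). For the Kerr spacetime $q=1$, and this is the range $o(r)$ of \cite[Theorem 8.4]{CWY}. For $q<1$ a displacement of size $r^{2q-1}$ can change the limit.

The positive results have a common source. To first order in the gravitational field, the quasi-local quantities of \emph{every} surface equal the charges of linearized gravity, whatever the observer and the isometric embedding (Lemma \ref{linear}). The remainder is a smooth function of the surface and the field that vanishes to second order in the field. This replaces the term by term expansions of \cite{CWY}.

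We recall the closest earlier work. The optimal embedding equation was solved in powers of $r$ in \cite{CWY1}, where the observer is fixed by a solvability condition on the first spherical harmonics; our reduction follows the same idea. Solutions near time-symmetric ones were obtained by the implicit function theorem in \cite{MTX2}, see also \cite{MT}. The limit of the quasi-local energy was found in \cite{WY3,MTX1}, and the total quantities were computed for harmonic asymptotics in \cite{CW}. For centers of mass defined by foliations, the first formula in \eqref{dyn} is due to Nerz \cite{Nerz} and Cederbaum--Sakovich \cite{CS}. According to the survey \cite{CM}, those proofs assume $k=O(r^{-2})$, and the removal of that assumption has been announced by Senthil Velu. Supertranslation invariant angular momenta are studied at null infinity in \cite{CWWY}, and at spatial infinity for fields with asymptotic expansions in \cite{FHT}. Lemma \ref{linear} uses the superpotential of \cite{AD}, and it is in the spirit of the four-dimensional isometric matching of \cite{SCLN}.

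\section{Quasi-local conserved quantities}

We recall the definitions of \cite{WY2,CWY}. Let $\Sigma$ be a spacelike 2-sphere with metric $\sigma$ and spacelike, inward mean curvature vector $H$. For an orthonormal normal frame $e=(e_3,e_4)$, with $e_3$ outward and $e_4$ future directed, put $\alpha_e=\langle De_3,e_4\rangle$. Write $\alpha_H$ for this form when $e_3=-H/|H|$.

Let $X:\Sigma\to\R^{3,1}$ be an isometric embedding, with corresponding data $H_0$ and $\alpha_{H_0}$. Let $T$ be an observer, that is, a point of the space $\mathbb H^3$ of future unit timelike vectors. With $\tau=-\langle X,T\rangle$, define
\begin{align*}
\rho&=\frac{\sqrt{|H_0|^2+\frac{(\Delta\tau)^2}{1+|\nabla\tau|^2}}-\sqrt{|H|^2+\frac{(\Delta\tau)^2}{1+|\nabla\tau|^2}}}{\sqrt{1+|\nabla\tau|^2}},\\
j&=\rho\,d\tau-d\sinh^{-1}\Big(\frac{\rho\,\Delta\tau}{|H_0||H|}\Big)-\alpha_{H_0}+\alpha_H .
\end{align*}
The pair $(X,T)$ is \emph{optimal} if $\dv_\sigma j=0$. Put $\mathcal P=\rho T+dX(j^\sharp)$. The conserved quantity of a Killing field $K$ of $\R^{3,1}$ is
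\[
E(K)=-\frac1{8\pi}\int_\Sigma\langle K\circ X,\mathcal P\rangle\,d\mu .
\]
The ten quantities $E(K)$ are encoded in
\[
P^\mu=\frac1{8\pi}\int_\Sigma\mathcal P^\mu\,d\mu,\qquad
L^{\mu\nu}=\frac1{8\pi}\int_\Sigma(X^\mu\mathcal P^\nu-X^\nu\mathcal P^\mu)\,d\mu .
\]
Replacing $(X,T)$ by $(\Lambda X+b,\Lambda T)$, with $\Lambda$ a Lorentz transformation, has the effect
\begin{equation}\label{transf}
P\mapsto\Lambda P,\qquad L\mapsto\Lambda L\Lambda^t+b\wedge\Lambda P,
\end{equation}
where $(b\wedge P)^{\mu\nu}=b^\mu P^\nu-b^\nu P^\mu$. Integration by parts gives
\begin{equation}\label{Pparts}
8\pi P=\Big(\int_\Sigma\rho\,d\mu\Big)T-\int_\Sigma X\dv_\sigma j\,d\mu .
\end{equation}
So if $(X,T)$ is optimal and $P$ is future timelike, then $T=P/|P|$. In this case let $A$ be the pure boost taking $\partial_0$ to $T$. The \emph{center of mass} and the \emph{angular momentum} are
\begin{equation}\label{CJ}
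C^i=\frac{L^{i0}}{P^0},\qquad J_i=\frac12\epsilon_{ijk}\,L_{\mu\nu}(A\partial_j)^\mu(A\partial_k)^\nu .
\end{equation}
Up to normalization, $J$ consists of the quantities $E(K)$ of the rotations fixing $T$. By \eqref{transf} it is unchanged by translations of $X$, and a Lorentz transformation only rotates it. Remark \ref{conventions} compares \eqref{CJ} with the integrals evaluated in \cite[Section 9]{CWY}.

We shall use the canonical gauge of \cite{WY2}. Let $\breve e$ be the normal frame of $X$ in which $\breve e_4$ is the direction of $T^\perp=T+dX(\nabla\tau)$. Let $\bar e$ be the normal frame of $\Sigma$ with $\langle H,\bar e_4\rangle=\langle H_0,\breve e_4\rangle$. Then
\[
j=\rho\,d\tau+\alpha_{\bar e}-\alpha_{\breve e},\qquad
\rho\sqrt{1+|\nabla\tau|^2}=\langle H,\bar e_3\rangle-\langle H_0,\breve e_3\rangle .
\]
Let $\Theta$ be the linear isometry from the spacetime tangent spaces along $\Sigma$ to $\R^{3,1}$ that extends $dX$ and takes $\bar e$ to $\breve e$. We obtain
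\begin{equation}\label{Pgauge}
\mathcal P=\langle\Theta H-H_0,\breve e_3\rangle\breve e_4-\langle\Theta H-H_0,\breve e_4\rangle\breve e_3+dX\big((\alpha_{\bar e}-\alpha_{\breve e})^\sharp\big).
\end{equation}
The middle term is zero, and is included for symmetry.

\section{Total conserved quantities at spatial infinity}

We write $u=O_l(r^a)$ if $\partial^iu=O(r^{a-i})$ for $i\le l$, and similarly $o_l$. The second fundamental form of a slice with future unit normal $n$ is $k=-Dn$. The stress-energy tensor $\mathbf T$ is the Einstein tensor divided by $8\pi$, so the constraint equations determine $\mathbf T(n,\cdot)$ from $(g,k)$. All physical data are smooth.

\begin{definition}\label{AF}
An initial data set $(M,g,k)$ is \emph{asymptotically flat} in a chart at infinity if
\[
g-\delta=o_6(r^{-1/2}),\qquad k=o_5(r^{-3/2}),\qquad \mathbf T(n,\cdot)=o(r^{-3}),
\]
and the ADM energy-momentum $p=(e,p^i)$ exists and is future timelike. The chart has \emph{rate} $q\in(\frac12,1]$ if moreover $g-\delta=O_6(r^{-q})$, $k=O_5(r^{-1-q})$ and $\mathbf T(n,\cdot)=O(r^{-2-2q})$.
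\end{definition}

We let $\ve=\ve(r)$ denote a function that is $o(r^{-1/2})$ and satisfies, on $r/2\le|x|\le2r$,
\[
r^i|\partial^i(g-\delta)|\le\ve\ \ (i\le6),\qquad r^{i+1}|\partial^ik|\le\ve\ \ (i\le5),\qquad r^2|\mathbf T(n,\cdot)|\le\ve^2 .
\]
We enlarge $\ve$ by constant factors without comment. For rate $q$ we take $\ve=O(r^{-q})$. When no spacetime chart is given, we regard the data as the slice $x^0=0$ of the metric $\eta+h$, where $\eta$ is the Minkowski metric and
\begin{equation}\label{slice}
h=g-\delta-2x^0k .
\end{equation}

Let $\tX=(0,\tX^i):S^2\to\R^{3,1}$ be the unit sphere, with metric $\ts$ and measure $d\tilde\mu$. The coordinate sphere $S_r$ is the map $r\tX$. A family of smooth maps $F_r$ from $S^2$ to the chart is \emph{almost round} if $\|F_r-r\tX\|_{C^5}=o(r)$.

By \eqref{transf}, the position of the reference embedding has to be fixed. For $Z:S^2\to\R^{3,1}$ put
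\[
\Pi Z=\Big(\int_{S^2}Z\,d\tilde\mu,\ \int_{S^2}\tX\wedge Z\,d\tilde\mu\Big)\in\R^{10}.
\]
An isometric embedding $X$ of the surface $F$ is \emph{normalized} if $\Pi(X-F)=0$. The map $K\mapsto\Pi(K\circ\tX)$ is an isomorphism on Killing fields. Hence, if $X/r$ and $F/r$ are close to $\tX$, then $X/r$ can be normalized by a unique Poincar\'e transformation near the identity.

Theorem \ref{existence} provides a normalized optimal pair for each large $S_r$. We denote its conserved quantities by $P(r)$, $L(r)$, $C(r)$ and $J(r)$. The \emph{total center of mass} and the \emph{total angular momentum} are the limits of $C(r)$ and $J(r)$, when these exist.

With $\gamma=g-\delta$, $\pi=k-(\tr_\delta k)\delta$ and the Euclidean normal $\nu$, the classical integrals \cite{ADM,RT,BOM} are
\begin{equation}\label{ADMint}
\begin{split}
\mathbb P^0&=\frac1{16\pi}\int_{S_r}(\partial_j\gamma_{ij}-\partial_i\gamma_{jj})\nu^i,\qquad \mathbb P^i=\frac1{8\pi}\int_{S_r}\pi_{ij}\nu^j,\\
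\mathbb L^{l0}&=\frac1{16\pi}\int_{S_r}\big[x^l(\partial_j\gamma_{ij}-\partial_i\gamma_{jj})\nu^i-\gamma_{li}\nu^i+\gamma_{jj}\nu^l\big],\\
\mathbb L^{ij}&=\frac1{8\pi}\int_{S_r}(x^i\pi_{jl}-x^j\pi_{il})\nu^l .
\end{split}
\end{equation}

\section{Linearization of the quasi-local conserved quantities}

Let $h$ be a symmetric 2-tensor on a subset of $\R^{3,1}$ and $K$ a Killing field. Indices are moved with $\eta$. Put
\[
\mathcal H^{\mu\nu}{}_{\alpha\beta}=\delta^{\mu\nu\lambda}_{\alpha\beta\kappa}h^\kappa_\lambda,\qquad
U^{\mu\nu}=K_\alpha\partial_\beta\mathcal H^{\mu\nu\alpha\beta}+\tfrac12\mathcal H^{\mu\nu\alpha\beta}\partial_\alpha K_\beta .
\]
The tensor $\mathcal H$ has the symmetries of a curvature tensor, and the linearized Einstein tensor is $G_1^{\mu\alpha}=\frac12\partial_\nu\partial_\beta\mathcal H^{\mu\nu\alpha\beta}$. Since $\partial K$ is constant and skew, the algebraic Bianchi identity gives
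\[
\partial_\nu U^{\mu\nu}=2G_1^{\mu\alpha}K_\alpha .
\]
For a spacelike sphere $F$ in $\R^{3,1}$ define, with respect to $\eta$,
\[
\mathbb E(K)=\frac1{16\pi}\int_FU^{\mu\nu}(e_4)_\mu(e_3)_\nu\,d\mu .
\]
These are the charges of \cite{AD}. They define $\mathbb P(F,h)$ and $\mathbb L(F,h)$ in the way that $E(K)$ defines $P$ and $L$.

After extending $h$ arbitrarily, Stokes' theorem identifies $8\pi\mathbb E(K)$ with the flux of $G_1(K,\cdot)$ through any 3-chain bounded by $F$. This has three consequences. First, $\mathbb E(K)=0$ if $h=\Lie_V\eta$; by approximation this holds for $V\in C^2$. Second, for $F=S_r$ and $h$ as in \eqref{slice} we recover \eqref{ADMint}, because
\[
(G_1)_{00}=\tfrac12(\partial_i\partial_j\gamma_{ij}-\partial_i\partial_i\gamma_{jj}),\qquad (G_1)_{0i}=-\partial_j\pi_{ij}.
\]
Third, for a family $F_s$ with $F_s/r$ close to $\tX$ in $C^1$,
\begin{equation}\label{linflux}
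r|\partial_s\mathbb P|+|\partial_s\mathbb L|\lesssim r^3\sup|\partial_sF|\,\sup_{F_s}|G_1| .
\end{equation}
If the surfaces lie in $x^0=0$, only the components $(G_1)_{0\mu}$ enter.

\begin{lemma}\label{linear}
Let $F$ be a smooth sphere in $\R^{3,1}$ with spacelike inward mean curvature vector, let $h$ be smooth, and fix $T\in\mathbb H^3$. Let $X_s$ be a $C^1$ curve in $C^{9/2}$ of isometric embeddings of $F^*(\eta+sh)$ with $X_0=F$. Let $E_s(K)$ be computed from the surface $F$ in the metric $\eta+sh$ and the pair $(X_s,T)$. Then
\[
\frac{d}{ds}\Big|_{s=0}E_s(K)=\mathbb E(K).
\]
\end{lemma}

Here and below $C^{l+1/2}$ is the H\"older space $C^{l,1/2}$.

\begin{proof}
A dot denotes $d/ds$ at $s=0$. We have $\Theta_0=\mathrm{id}$ and $\dot\Theta\circ dF=d\dot X$. So there is a $C^2$ vector field $V$ near $F$ with $V=\dot X$ and $dV=\dot\Theta$ along $F$. Put $h'=h-\Lie_V\eta$. Differentiating $\Theta_s^*\eta=\eta+sh$ shows that $h'=0$ along $F$. Also $\mathbb E(K)$ is the same for $h$ and $h'$.

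Let $D^s$ be the Levi-Civita connection of $\eta+sh$ along $F$, and put $\mathcal A_s=\Theta_sD^s\Theta_s^{-1}-d$. For an orthonormal tangent frame $e_a$,
\[
\Theta H-H_0=\sum_a\mathcal A(e_a)\,dX(e_a),\qquad \alpha_{\bar e}-\alpha_{\breve e}=\langle\mathcal A\breve e_3,\breve e_4\rangle .
\]
We have $\mathcal A_0=0$ and $\dot{\mathcal A}=\Gamma_1(h)-d\dot\Theta=\Gamma_1(h')$, where $\Gamma_1$ denotes the linearized Christoffel symbols. Tangential derivatives of $h'$ vanish. In the frame $e_a,e_3,e_4$ of $F$, with summation over $a$ and $K=K^ae_a+K^3e_3+K^4e_4$, formula \eqref{Pgauge} therefore gives
\[
2\langle K,\dot{\mathcal P}\rangle=K^4\partial_3h'_{aa}+K^3\partial_4h'_{aa}+K^a(\partial_3h'_{4a}-\partial_4h'_{3a}).
\]
Since $h'=0$ along $F$, we have $U^{43}=\delta^{43a}_{\alpha\beta\kappa}K^\alpha\partial^\beta h'^\kappa_a$. Only $\beta=3,4$ contribute, and the four resulting terms are those in the last display. Finally $U^{\mu\nu}(e_4)_\mu(e_3)_\nu=-U^{43}$, and the variations of $K\circ X_s$ and $d\mu$ do not contribute because $\mathcal P=0$ at $s=0$.
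\end{proof}

\section{Existence of optimal isometric embeddings}

We begin at unit scale, with the observer held fixed. The data $(\sigma,|H|,\alpha_H)$ of a surface $F$ in the metric $\eta+h$ depend only on $F$ and on the jet $\hh=(h\circ F,\partial h\circ F)$. We treat $F$ and $\hh$ as independent variables in the Banach spaces
\[
F\in C^{9/2}(S^2),\qquad \hh\in C^{9/2}(S^2)\times C^{5/2}(S^2),
\]
using the same formulas for the data when $\hh$ is not the jet of a tensor. Near $(\tX,0)$ the data are smooth functions of $(F,\hh)$ with values in $C^{7/2}\times C^{5/2}\times C^{3/2}$. Unmarked norms refer to these spaces, with embeddings measured in $C^{9/2}$.

For $F=\tX$, let $\hh^\dagger$ be the jet of $h^\dagger(y)=h(-y)$. For initial data this operation is $g^\dagger(x)=g(-x)$ and $k^\dagger(x)=-k(-x)$. Thus $\hh-\hh^\dagger$ measures the odd part of $g$ and the even part of $k$.

\begin{proposition}\label{reduced}
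Let $\mathcal K\subset\mathbb H^3$ be a closed ball. There are $c_0,c_1>0$ such that, for $\|F-\tX\|+\|\hh\|<c_0$ and $T\in\mathcal K$, there is exactly one normalized isometric embedding $X$ with $\|X-\tX\|<c_1$ and
\begin{equation}\label{mod1}
(\dv_\sigma j)\,d\mu=v_i\tX^i\,d\tilde\mu\quad\text{for some }v\in\R^3 .
\end{equation}
It depends smoothly on $(F,\hh,T)$, and $\|X-F\|\lesssim\|\hh\|$. Moreover:
\begin{enumerate}
\item $(X,T)$ is optimal if and only if $P$ is a multiple of $T$.
\item There is a smooth map $R=(R^P,R^L)$ of $(F,\hh,T)$, with bounded derivatives up to order three, such that
\[
|R|+|D_FR|+|D_TR|\lesssim\|\hh\|^2,\qquad |D_\hh R|\lesssim\|\hh\|,
\]
and such that $(P,L)=(\mathbb P,\mathbb L)+R$ whenever $\hh$ is the jet of a smooth tensor along a smooth $F$.
\item For such jets along $F=\tX$ we have $|R^L|\lesssim\|\hh\|\,\|\hh-\hh^\dagger\|$.
\end{enumerate}
\end{proposition}

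\begin{proof}
Let $\mathcal S$ be the space of symmetric tensors in Lemma \ref{Weyl}, and let $\Pi_{\ge2}$ be the projection onto spherical harmonics of degree at least two. For $X$ near $\tX$, not necessarily isometric, define $\rho$ and $j$ by the formulas of Section 2, with $\nabla$ and $\Delta$ taken from $\sigma$. By Lemma \ref{Weyl}(1),
\[
\Psi=\Big(X^*\eta-\sigma,\ \ \Pi_{\ge2}\Big[(\dv_\sigma j)\frac{d\mu}{d\tilde\mu}\Big],\ \ \Pi(X-F)\Big)
\]
is a smooth map of $(X,F,\hh,T)$ into $\mathcal S\times\Pi_{\ge2}C^{1/2}\times\R^{10}$. It vanishes when $\hh=0$ and $X=F$. Since a divergence has zero integral, the zeros of $\Psi$ are the embeddings that we want.

We linearize in $X$ at $X=F=\tX$, $\hh=0$. Let $\dot X=(u,Y)$, with $Y$ valued in $\R^3$. The first component is $2\,d\tX\cdot dY$. The variation of $|H_0|^2=\langle\Delta X,\Delta X\rangle$ does not involve $u$. For $Y=0$ the frame of the mean curvature gauge is, to first order,
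\[
e_3=\tX-\tfrac12(\tilde\Delta u)\partial_0,\qquad e_4=\partial_0+\tilde\nabla u-\tfrac12(\tilde\Delta u)\tX,
\]
while $\alpha_{H_0}=0$ for surfaces in $\R^3$. Hence
\begin{equation}\label{alphadot}
\dot\alpha_{H_0}=\tfrac12\,d(\tilde\Delta+2)u .
\end{equation}
The variation of $\tau$ has no effect, since $|H|=|H_0|$ at the base point. So the second component is $-\frac12\tilde\Delta(\tilde\Delta+2)u+B_TY$, where $B_T$ is bounded and vanishes on infinitesimal Euclidean motions.

By Lemma \ref{Weyl}(2) the first two components form a surjective triangular system. Its kernel consists of the Euclidean motions together with the $u$ of degree at most one, that is, of the fields $K\circ\tX$. On this kernel $\Pi$ is an isomorphism. Thus $D_X\Psi$ is invertible for every $T$. The implicit function theorem and the compactness of $\mathcal K$ give existence, uniqueness and smoothness. After decreasing $c_0$, any fixed number of derivatives is bounded. For $\hh=0$ the solution is $X=F$.

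(1) By \eqref{Pparts} and \eqref{mod1}, $P$ is a multiple of $T$ exactly when $\int X\,v_i\tX^i\,d\tilde\mu$ is. For $X$ near $\tX$ this vector is close to $\frac{4\pi}3(0,v)$, with error small compared to $|v|$. It is therefore spacelike unless $v=0$.

(2) The map $(P,L)$ vanishes at $\hh=0$. Let $R$ be $(P,L)$ minus its linearization in $\hh$ at $\hh=0$. Taylor's theorem gives the estimates, and Lemma \ref{linear} identifies the linearization.

(3) Let $\iota$ be the antipodal map. The map $y\mapsto-y$ preserves the outward direction and reverses time. So the data of $\hh^\dagger$ are $(\iota^*\sigma,\iota^*|H|,-\iota^*\alpha_H)$. The embedding $X^\dagger=-X\circ\iota$ with the same $T$ is normalized and isometric for these data. It has $\tau^\dagger=-\iota^*\tau$, $\rho^\dagger=\iota^*\rho$ and $j^\dagger=-\iota^*j$. By uniqueness it is the solution for $\hh^\dagger$. Hence $\mathcal P^\dagger=\mathcal P\circ\iota$ and $L^\dagger=-L$. It follows that $2R^L(\hh)=R^L(\hh)-R^L(\hh^\dagger)$, and (2) gives the bound.
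\end{proof}

We now restore the scale and solve for the observer. For a surface $F$ of radius about $r\ge1$, let $\hh$ denote the jet of $y\mapsto h(ry)$ along $F/r$. Fix a future timelike $p$, and a ball $\mathcal K$ with $p/|p|$ in its interior. Consider the conditions
\begin{equation}\label{small}
\|F/r-\tX\|\le c_2,\qquad\|\hh\|\le\ve,\qquad r\ve^2\le c_2,\qquad|\mathbb P(F,h)-p|\le c_2 .
\end{equation}

\begin{proposition}\label{observer}
If $c_2=c_2(p,\mathcal K)$ is small and \eqref{small} holds, there is exactly one normalized optimal pair $(X,T)$ with $\|X/r-\tX\|<c_1$ and $T\in\mathcal K$. It depends smoothly on parameters, and $\|X-F\|\lesssim r\ve$. Moreover $T=P/|P|$ and
\begin{equation}\label{expansion}
P=\mathbb P+rR^P(F/r,\hh,T),\qquad L=\mathbb L+r^2R^L(F/r,\hh,T).
\end{equation}
\end{proposition}

\begin{proof}
Under scaling, $P$ has the dimension of length and $L$ that of length squared. So Proposition \ref{reduced} gives \eqref{expansion} for every $T\in\mathcal K$. Thus $|P(T)-p|\lesssim c_2$ and $|D_TP|\lesssim c_2$. By Proposition \ref{reduced}(1), the optimal pairs correspond to the fixed points of $T\mapsto P(T)/|P(T)|$. For small $c_2$ this map is a contraction of $\mathcal K$ into its interior.
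\end{proof}

\begin{theorem}\label{existence}
Let $(M,g,k)$ be asymptotically flat and let $F_r$ be an almost round family in $M$. For large $r$, the surface $F_r$ has exactly one normalized optimal pair $(X_r,T_r)$ with $\|X_r/r-\tX\|<c_1$ and $T_r\in\mathcal K$. As $r\to\infty$,
\[
\|X_r-F_r\|=O(r\ve),\qquad P\to p,\qquad T_r\to p/|p|,\qquad L=o(r).
\]
\end{theorem}

\begin{proof}
The constraint equations give $(G_1)_{0\mu}=O(\ve^2r^{-2})=o(r^{-3})$. Apply \eqref{linflux} to the coordinate spheres to get $\mathbb L(S_r)=o(r)$. Apply it to the linear homotopy from $S_r$ to $F_r$ to get $\mathbb P(F_r)\to p$ and $\mathbb L(F_r)=o(r)$. Since $r\ve^2\to0$, Proposition \ref{observer} applies and gives the rest.
\end{proof}

For rate $1$ and coordinate spheres, the same estimates give $X_r=r\tX+O(1)$ and $T_r=p/|p|+O(r^{-1})$. This is the expansion assumed in \cite[Section 10]{CWY}.

\section{Quasi-local conservation law}

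The following estimate controls the change of the conserved quantities under an arbitrary motion of the surface.

\begin{proposition}\label{variation}
Let $F_s$ be a smooth family of surfaces satisfying \eqref{small}. Suppose that at some value of $s$,
\[
\|\partial_sF\|\le\Xi,\qquad\|\partial_s\hh\|\le\frac{\Xi\ve}r,\qquad|G_1|\le\frac{\ve^2}{r^2}\ \text{ on }F_s .
\]
If the surfaces lie in $x^0=0$, the last bound is needed only for $(G_1)_{0\mu}$. Then at this value of $s$ the normalized optimal pairs satisfy
\[
r|\partial_sP|+|\partial_sL|\lesssim\Xi\,r\ve^2 .
\]
If in addition $|L|\le r$, then $|\partial_sC|+|\partial_sJ|\lesssim\Xi\,r\ve^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{reduced}(2), the total derivative of the remainder satisfies
\[
|\partial_sR|\lesssim\ve^2(\Xi/r+|\partial_sT|),
\]
and $|\partial_sT|\lesssim|\partial_sP|$. With \eqref{linflux} and \eqref{expansion} this gives
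\[
|\partial_sP|\lesssim\Xi\ve^2+r\ve^2|\partial_sP|,\qquad|\partial_sL|\lesssim\Xi r\ve^2+r^2\ve^2|\partial_sP| .
\]
Since $r\ve^2\le c_2$, the last term of the first inequality can be absorbed, after decreasing $c_2$ if necessary. The bound for $\partial_sL$ follows. By \eqref{CJ}, $C$ and $J$ are linear in $L$ with coefficients smooth in $P$. So their derivatives are bounded by a multiple of $|\partial_sL|+|L||\partial_sP|$.
\end{proof}

\section{Finiteness of total angular momentum and total center of mass}

Let $\mathbb L(r)$ be given by \eqref{ADMint}. Let $\mathbb C(r)$ and $\mathbb J(r)$ be obtained from $(p,\mathbb L(r))$ by \eqref{CJ}. The superscripts odd and even refer to Cartesian components under $x\mapsto-x$.

\begin{theorem}\label{finite}
Let $(M,g,k)$ be a vacuum initial data set with a chart of rate $q$.
\begin{enumerate}
\item If $g^{\rm odd}=O_6(r^{-q'})$ and $k^{\rm even}=O_5(r^{-1-q'})$, then
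\[
L(r)-\mathbb L(r)=O(r^{2-q-q'}).
\]
If $q+q'>2$, then $C(r)$ and $J(r)$ converge, to the same limits as $\mathbb C(r)$ and $\mathbb J(r)$.
\item Suppose that $g=\delta+g^{(-1)}/r+o_6(r^{-1})$ and $k=k^{(-2)}/r^2+o_5(r^{-2})$, where $g^{(-1)}$ and $k^{(-2)}$ are independent of $r$. Then $C(r)-\mathbb C(r)$ and $J(r)-\mathbb J(r)$ converge. So each total quantity is finite if and only if the corresponding classical integral converges.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The estimate follows from \eqref{expansion} and Proposition \ref{reduced}(3). It remains to recall why $\mathbb L(r)$ converges. Its derivative is an integral over $S_r$ of $(G_1)_{0\mu}$ against linear functions, so only the odd part of $(G_1)_{0\mu}$ contributes. In vacuum, $-(G_1)_{0\mu}$ is the nonlinear part of the constraint operator. Replacing $(g,k)$ by $(g^\dagger,k^\dagger)$ replaces this by its value at $-x$, so its odd part is $O(r^{-2-q-q'})$. Hence $\mathbb L'(r)=O(r^{1-q-q'})$, which is integrable when $q+q'>2$.

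(2) Here $r\hh$ converges to a jet $\hh_\infty$, and $T_r\to p/|p|$. By Taylor's theorem,
\[
L(r)-\mathbb L(r)=r^2R^L\longrightarrow\tfrac12D^2_\hh R^L(\tX,0,p/|p|)(\hh_\infty,\hh_\infty).
\]
By \eqref{linflux} and \eqref{expansion} we also have $P(r)-p=O(r^{-1})$ and $\mathbb L(r)=O(\log r)$. The claim follows from \eqref{CJ}.
\end{proof}

For data of order one, \eqref{ADMint} shows directly that $\mathbb L(r)=r\mathbb L_1+\mathbb L_0+o(1)$ with constant $\mathbb L_1$ and $\mathbb L_0$. The bound $\mathbb L(r)=O(\log r)$ forces $\mathbb L_1=0$. So part (2) recovers the finiteness theorem \cite[Theorem 7.4]{CWY}.

\section{Invariance of total angular momentum}

\begin{theorem}\label{invariance}
Let $(M,g,k)$ have a chart of rate $q$, and let $F_r=r\tX+\xi_r$ with $\|\xi_r\|_{C^5}=o(r)$. Suppose either that $F_r$ lies in $M$, or that $M$ is the slice $x^0=0$ of a spacetime chart on a region $\{|x^0|<c|x|,\ |x|>r_0\}$ in which $h=O_6(r^{-q})$ and $\mathbf T=O(r^{-2-2q})$. Then $F_r$ has a normalized optimal pair for large $r$, and
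\[
|C(F_r)-C(r)|+|J(F_r)-J(r)|\lesssim r^{1-2q}\|\xi_r\|_{C^5}.
\]
In particular the difference tends to zero if $\|\xi_r\|_{C^5}=o(r^{2q-1})$.
\end{theorem}

\begin{proof}
Consider the surfaces $r\tX+s\xi_r$ for $0\le s\le1$, and take $\ve=O(r^{-q})$. The relevant components of $G_1$ equal those of $8\pi\mathbf T$ up to $O(r^{-2-2q})$. In the spacetime case the linearized second fundamental form of the slice differs from $k$ by $O(r^{-1-2q})$, so $\mathbb P(S_r,h)$ still tends to $p$. As in the proof of Theorem \ref{existence}, all the surfaces satisfy \eqref{small} and have $L=o(r)$. The chain rule gives the hypotheses of Proposition \ref{variation} with $\Xi$ a multiple of $\|\xi_r\|_{C^5}$. Integrate its conclusion in $s$.
\end{proof}

\begin{corollary}\label{charts}
Suppose that an end of $(M,g,k)$ has charts $x$ and $x'$ of rates $q\ge q'$ with $2q+q'>2$. Then the total angular momentum exists in one chart if and only if it exists in the other, and the two values agree up to the asymptotic orthogonal transformation between the charts. This applies whenever both rates exceed $\frac23$. If $q\ge\frac34$, it applies to every $q'\in(\frac12,q]$.
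\end{corollary}

\begin{proof}
Choose $q''\in(\frac12,q')$ with $2q+q''>2$. By the uniqueness of the structure at infinity \cite[Section 3]{Bartnik}, after a constant orthogonal change of $x'$ we have $x-x'=O_1(r^{1-q''})$. The transformation law of the Christoffel symbols expresses $\partial^2x/\partial x'\partial x'$ through the symbols of the two charts. Differentiating it gives $x-x'=O_5(r^{1-q''})$.

So the coordinate spheres of $x'$ are, in the chart $x$, surfaces $F_r=r\tX+\xi_r$ with $\|\xi_r\|_{C^5}=O(r^{1-q''})=o(r^{2q-1})$. By Theorem \ref{invariance}, $J(F_r)-J(r)\to0$. By uniqueness, the normalized optimal embeddings of this surface in the two charts differ by a Poincar\'e transformation whose Lorentz part tends to the identity. By \eqref{transf} this changes $J$ by a rotation that tends to the identity.
\end{proof}

\section{Evolution under the Einstein equation}

Let a spacetime be foliated by slices $(M,g(t),k(t))$ with $\partial_t=Nn+\beta$, for $t$ in a compact interval. Fix a chart at infinity on $M$ and an almost round family $F_r$ in it, for example the coordinate spheres. On each slice, Theorem \ref{existence} defines $C(r,t)$ and $J(r,t)$. Let $\overline N_r$ and $\overline\beta_r$ be the means of $N\circ F_r$ and $\beta\circ F_r$ with respect to $d\tilde\mu$.

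\begin{theorem}\label{evolution}
Suppose that the slices are asymptotically flat, that $N$ and $\beta$ are $O_5(1)$, and that the components of $\mathbf T$ in the frame $n,\partial_i$ are $o_3(r^{-3})$. Suppose that these bounds and the convergence of the ADM energy-momentum are uniform in $t$. Then $p$ is constant and, uniformly in $t$,
\[
\partial_tC^i(r,t)=\overline N_r\frac{p^i}e-\overline\beta{}^i_r+o(1),\qquad\partial_tJ_i(r,t)=o(1).
\]
If the total angular momentum exists at one time, it exists at all times and is constant. If $\overline N_r\to\overline N$ and $\overline\beta_r\to\overline\beta$ uniformly, and the total center of mass exists at one time, then it exists at all times and has velocity $\overline Np^i/e-\overline\beta{}^i$.
\end{theorem}

\begin{proof}
The vector $p(t)$ is continuous, so we may work on short intervals on which \eqref{small} holds with a single vector $p$. Fix a time $t_1$ and a large $r$. Near the surface $F_r$ in the slice $t_1$, introduce Gaussian normal coordinates, in which that slice is $x^0=0$ and the metric is $\eta+h$ with $h_{0\mu}=0$. On $x^0=0$ we have $h=g-\delta$ and $\partial_0h=-2k$, and the Gauss and Riccati equations give
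\[
-\tfrac12\partial_0^2h_{ij}=\mathrm{Ric}(g)_{ij}+(\tr k)k_{ij}-2k_{il}k^l_j-\mathbf{Ric}_{ij}.
\]
The spacetime Ricci tensor $\mathbf{Ric}$ is $o_3(r^{-3})$. So with a suitable $\ve=o(r^{-1/2})$ we have $\partial_0^2h=O_3(\ve r^{-2})$ and $G_1=O(\ve^2r^{-2})$ on $x^0=0$.

In these coordinates the surface at time $t$ is a map $F'_t$, with $F'_{t_1}=F_r$ and
\[
\xi:=\partial_tF'_t\big|_{t_1}=(N,\beta)\circ F_r,\qquad\|\xi\|_{C^5}=O(1).
\]
Let $X'_t$ be its optimal embedding, normalized by $\Pi(X'_t-F'_t)=0$, and let $(P',L')$ be its conserved quantities. Proposition \ref{variation} applies at $t_1$ with $\Xi=O(1)$ and gives
\begin{equation}\label{primed}
\partial_tP'=o(r^{-1}),\qquad\partial_tL'=o(1).
\end{equation}

The embedding $X_t$ used to define $C(r,t)$ and $J(r,t)$ belongs to the same surface, but it is normalized by $\Pi(X_t-F_r)=0$. By uniqueness, $X'_t=\Phi_tX_t$ for a smooth curve of Poincar\'e transformations with $\Phi_{t_1}=\mathrm{id}$. Write its derivative at $t_1$ as $y\mapsto b+\Omega y$. Differentiating the two normalizations gives
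\[
\Pi(b+\Omega X_{t_1})=\Pi\xi .
\]
Since $X_{t_1}/r=\tX+o(1)$, this yields $\Omega=O(r^{-1})$ and $b=(\overline N_r,\overline\beta_r)+o(1)$. We know that $L=o(r)$. So \eqref{transf} and \eqref{primed} give
\begin{equation}\label{Ldot}
\partial_tP=O(r^{-1}),\qquad\partial_tL=-b\wedge P+o(1).
\end{equation}

The first equation shows that $p$ is constant. In differentiating \eqref{CJ}, the terms containing $\partial_tP$ are $O(|L|/r)=o(1)$. The tensor $b\wedge P$ vanishes on $T^\perp\times T^\perp$, so $\partial_tJ=o(1)$. Also
\[
\partial_tC^i=\frac{b^0P^i-b^iP^0}{P^0}+o(1).
\]
All estimates are uniform in $t_1$. The last assertions follow by integrating in $t$ and letting $r\to\infty$.
\end{proof}

\begin{remark}\label{conventions}
In \cite[Section 9]{CWY} the boost $A$ is applied only to the values of the Killing fields. The integrals evaluated there are $E(X^iT+X^0A\partial_i)/|p|$ and $E(X^iA\partial_j-X^jA\partial_i)$. They also satisfy \eqref{dyn} on coordinate spheres in our setting, if $N-1$ and $\beta$ are $o_6(r^{-1/2})$.

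To see this, put $B^\mu=\frac1{8\pi}\int X^\mu\rho$ and $S^{\mu\nu}=\frac1{4\pi}\int X^\mu j(\nabla X^\nu)$. Since $\dv j=0$, the tensor $S$ is skew, and $L=B\wedge T+S$. The first integral is $B^i/|p|$ plus a linear function of $S$, and the second is a linear function of $S$, with coefficients smooth in $T$.

The quantities $B^0$ and $S^{0i}$ contain the factor $X^0$. So they have the form $r^2R'(\hh,T)$, with $R'$ smooth and vanishing to second order at $\hh=0$. The evolution equations give $\|\partial_t\hh\|=O(\ve/r)$, and $\partial_tT=O(r^{-1})$. Hence their time derivatives are $O(r\ve^2)=o(1)$. Now \eqref{Ldot}, together with $B,S=o(r)$, gives $\partial_tB^i=p^i/T^0+o(1)$ and $\partial_tS=o(1)$, as required. The same representation shows that these integrals converge for data of order one.
\end{remark}

\section{Sharpness of the thresholds}

\subsection{Construction of the initial data}
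On $S^2$ write $(x,y,z)=(\tX^1,\tX^2,\tX^3)$. Let $K=x^1\partial_2-x^2\partial_1$, and let $\omega=*d(xy)$. The tensor $\Lie_\omega\ts$ is trace free, and its divergence is $-4\omega$. We consider two cases:
\begin{align*}
&\text{(I)}&&\tfrac12<q\le1,&&q_1=2-q,&&\zeta=*d\big(\tfrac14(y^2-x^2)\big),&&\Lie_K\zeta=\omega;\\
&\text{(II)}&&\tfrac12<q<1,&&q_1=q,&&\zeta=*d\big(\tfrac14z(y^2-x^2)\big),&&\Lie_K\zeta=*d(xyz).
\end{align*}
Choose smooth functions $f_1(r)$ and $f_2(r)$ that vanish near $0$ and equal $r^{1-q_1}$ and $r^{-q}$ for $r\ge\frac12$. On $\R^3$ define the tensors of axial type \cite{RW}
\[
\gamma=f_1(dr\otimes\zeta+\zeta\otimes dr),\qquad
\kappa=f_2(dr\otimes\omega+\omega\otimes dr)+\tfrac14(r^2f_2)'\Lie_\omega\ts .
\]
Both are trace free. We have $\dv\gamma=r^{-2}(r^2f_1)'\zeta$, so $\dv\dv\gamma=0$. Also $\dv\kappa=r^{-2}[(r^2f_2)'\omega+\frac14(r^2f_2)'\dv_{\ts}\Lie_\omega\ts]=0$. Thus $(\gamma,\kappa)$ solves the linearized vacuum constraints. The Cartesian components are of orders $r^{-q_1}$ and $r^{-1-q}$. The tensor $\kappa$ is odd, and $\gamma$ is odd in case (I) and even in case (II).

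\begin{lemma}\label{construction}
For small $\lambda>0$ there are complete vacuum data on $\R^3$, of rate $q$ and with $\tr_gk=0$, of the form $g=\delta+\lambda\gamma+\lambda^2g_1$ and $k=\lambda\kappa+\lambda^2k_1$. Uniformly in $\lambda$,
\[
g_1=O_6(r^{-1}),\quad k_1=O_5(r^{-2}),\quad g_1^{\rm odd}=O_6(r^{-3/2}),\quad k_1^{\rm even}=O_5(r^{-5/2}).
\]
The data are invariant under the rotation by $\pi$ about the third axis, and the optimal observer of each large $S_r$ is $\partial_0$. In case (II), $g$ is even and $k$ is odd. In case (I) with $q=1$, the data satisfy the hypothesis of Theorem \ref{finite}(2).
\end{lemma}

\begin{proof}
Let $g=(1+v)^4(\delta+\lambda\gamma)$, and let $k$ be the $g$-trace-free part of $\lambda\kappa+\Lie_W\delta$. The constraints $R_g=|k|^2$ and $\dv_gk=0$ take the form
\[
\big(-8\Delta v,\ \Delta W+\tfrac13\nabla\dv W\big)=\mathcal N,
\]
where $\mathcal N$ is at least quadratic in $(\lambda\gamma,\lambda\kappa,v,W)$ and their derivatives. The operator on the left is elliptic with constant coefficients. Its fundamental solution $\Gamma$ is even and homogeneous of degree $-1$.

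Let $C^l_{-a}$ denote the weighted H\"older space of functions decaying like $r^{-a}$. For $1<a<2$, convolution with $\Gamma$ maps $C^{13/2}_{-2-a}$ to $C^{17/2}_{-1}$. At infinity the result equals $\Gamma$ times the integral of the source, plus an element of $C^{17/2}_{-a}$. For an odd source the integral is zero.

We work in the Banach space of $(v,W)\in C^{17/2}_{-1}$ with odd part in $C^{17/2}_{-3/2}$. Then $\mathcal N\in C^{13/2}_{-2-2q}$, and $2q>1$. Replace $v(x)$, $W(x)$, $\gamma(x)$, $\kappa(x)$ by $v(-x)$, $W(-x)$, $\gamma(-x)$, $-\kappa(-x)$. This replaces $\mathcal N(x)$ by $\mathcal N(-x)$. So the odd part of $\mathcal N$ is bounded by products with one factor from the odd parts of $v$, $W$, $\gamma$, and it is $O(r^{-4})$ with derivatives. Hence $(v,W)\mapsto\Gamma*\mathcal N$ is a contraction on a ball of radius $O(\lambda^2)$. The fixed point is smooth by elliptic regularity and gives the stated bounds. For $q=1$ the expansion of the convolution gives the homogeneous leading terms.

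By uniqueness, the solution inherits the symmetries of $(\gamma,\kappa)$, including the parity in case (II). These symmetries include $(x,y,z)\mapsto(-y,x,-z)$ in case (I). In case (II) they include $(x,y,z)\mapsto(-x,-y,z)$ and $(x,y,z)\mapsto(y,x,-z)$. In both cases no non-zero vector is invariant, so $p^i=0$. Since $R_g=|k|^2$ is non-negative and not identically zero, $e>0$ by the positive mass theorem \cite{SY,Bartnik}. The uniqueness in Theorem \ref{existence} and the same symmetries give $T_r=\partial_0$.
\end{proof}

For a round coordinate sphere $F$ centered on the third axis, the field $K$ is tangent to $F$. Put
\[
I(F)=\frac1{8\pi}\int_Fk(\nu,K)\,d\mu,
\]
with the normal and the measure of $g$. This is a smooth function of the jet, and its linearization is $\mathbb L^{12}$. If such spheres move with normal speed $\phi$ in the data of Lemma \ref{construction}, then $\dv_gk=0$ gives
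\begin{equation}\label{Iflux}
I'=\frac1{16\pi}\int_F\phi\,\langle k,\Lie_Kg\rangle\,d\mu .
\end{equation}

\subsection{Divergence of the angular momentum}

\begin{theorem}\label{divergent}
In case (I), the data satisfy the hypothesis of Theorem \ref{finite}(1) with $q'=2-q$. For small $\lambda$,
\[
J_3(r)=\Big(\frac{\lambda^2}5+O(\lambda^3)\Big)\log r+O(1).
\]
\end{theorem}

\begin{proof}
Since $T_r=\partial_0$, we have $J_3=L^{12}$, which is $\mathbb L^{12}+O(1)$ by Theorem \ref{finite}(1). The integral $I(S_r)$ changes sign under $\dagger$. So the argument of Proposition \ref{reduced}(3) also gives $I(S_r)=\mathbb L^{12}+O(1)$.

The right side of \eqref{Iflux}, for the spheres $S_r$, also changes sign under $\dagger$. After scaling, the $\dagger$-even part of the data is $\lambda\kappa+O(\lambda^2r^{-1})$, of size $\lambda r^{-q}$. The $\dagger$-odd part is $\lambda\gamma+O(\lambda^2r^{-3/2})$, of size $\lambda r^{q-2}$. Every term contains a factor of each kind or at least three odd factors. Therefore
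\[
\frac d{dr}I(S_r)=\frac{\lambda^2f_1f_2}{8\pi}\int_{S^2}\langle\omega,\Lie_K\zeta\rangle\,d\tilde\mu+O\Big(\frac{\lambda^3}r\Big).
\]
Here $f_1f_2=1/r$, and $\int|\omega|^2=6\int x^2y^2=8\pi/5$.
\end{proof}

\subsection{Dependence on the chart}
We need one cubic coefficient of the conserved quantities. We work at unit scale in case (II), with $F_s=\tX+s\partial_3$. We use the embedding of Proposition \ref{reduced} with the observer fixed at $T=\partial_0$.

\begin{lemma}\label{cubic}
Let $(g_\epsilon,k_\epsilon)$ be vacuum data on $\frac12<|x|<2$ with $\tr k_\epsilon=0$. Suppose that $(g_\epsilon-\delta,k_\epsilon)=\epsilon(\gamma,\kappa)+o(\epsilon)$ in $C^6\times C^5$. Then, as $(\epsilon,s)\to0$,
\[
\partial_sL^{12}(F_s)=\epsilon^2\Big(\frac1{21}+o(1)\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{Iflux},
\begin{equation}\label{part1}
8\pi\,\partial_sI(F_s)=\epsilon^2\Big(\int_{S^2}z\,\langle\omega,\Lie_K\zeta\rangle\,d\tilde\mu+o(1)\Big).
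\end{equation}
The functions $L^{12}$ and $I$ have the same linearization. So their difference is given by a smooth function of $(s,\hh)$ that vanishes to second order at $\hh=0$. It follows that $\partial_s(L^{12}-I)=\epsilon^2(c+o(1))$. The constant $c$ is the coefficient of $\epsilon^2s$ in $L^{12}-I$ for the model data $(\delta+\epsilon\gamma,\epsilon\kappa)$, which we now compute.

Put $\theta=\epsilon^2+|\epsilon s|$. Terms that are $O(\theta^2)$ do not affect $c$. At $s=0$ the $\epsilon$-derivatives of $\sigma$, of $|H|$ and of $\tr_\Sigma k$ vanish, and that of $\alpha_H$ is the divergence free form $\omega$. Hence $\partial_\epsilon X=0$ at $\epsilon=s=0$. Also $X=F_s$ when $\epsilon=0$. So $X-F_s$, $\sigma-\ts$, $\rho$, $\tau$ and $\tr_\Sigma k$ are all $O(\theta)$.

The forms $\alpha_H$ and $\alpha_{(\nu,n)}=k(\nu,\cdot)$ differ by the differential of a boost angle, which is $O(\theta)$. With \eqref{alphadot} this gives
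\[
j=k(\nu,\cdot)+d\chi+O(\theta^2),\qquad\chi=O(\theta).
\]
Since $K\perp T$, we have $8\pi L^{12}=\int j(K^\top)\,d\mu$, where $K^\top$ is the tangential part of $K\circ X$ pulled back to $S^2$. Now $K^\top=K+O(\theta)$, so $\dv_\sigma K^\top=O(\theta)$, and $d\chi$ contributes $O(\theta^2)$. Thus
\begin{equation}\label{difference}
8\pi(L^{12}-I)=\int k(\nu,K^\top-K)\,d\mu+O(\theta^2),\qquad k(\nu,\cdot)=\epsilon\omega+O(\theta).
\end{equation}

Write $X=F_s+\epsilon s\,(u,V+w\tX)+O(\epsilon^2+|\epsilon|s^2)$, with $V$ tangent to $S^2$. Since $\Lie_{\partial_3}dr$ restricts to $dz$ on $S^2$, the isometric embedding equation gives
\begin{equation}\label{Veq}
\Lie_V\ts+2w\ts=\tX^*(\Lie_{\partial_3}\gamma)=dz\otimes\zeta+\zeta\otimes dz .
\end{equation}
To first order, $u$ and $w$ do not change $K^\top$. The term $V$ is a reparametrization and changes it by $[V,K]$. So $K^\top-K=-\epsilon s\,\Lie_KV+O(\epsilon^2+|\epsilon|s^2)$, and \eqref{difference} gives $8\pi c=-\int\langle\omega,\Lie_KV\rangle$.

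Adding \eqref{part1}, we find that $8\pi\,\partial_sL^{12}/\epsilon^2$ tends to $\int\langle\omega,\Lie_KZ\rangle$, where $Z=z\zeta-V$. By \eqref{Veq}, $\Lie_Z\ts=z\Lie_\zeta\ts+2w\ts$. Put $\zeta'=\Lie_K\zeta=*d(xyz)$. Using $\dv\Lie_\omega\ts=-4\omega$ and integrating by parts, we get
\[
\int_{S^2}\langle\omega,\Lie_KZ\rangle=\frac18\int_{S^2}z\,\langle\Lie_\omega\ts,\Lie_{\zeta'}\ts\rangle=\frac12\int_{S^2}z\,\langle Q,\tilde\nabla^2(xyz)\rangle,
\]
where $Q$ is the trace-free Hessian of $xy$. In the last step we used that $\Lie_{*df}\ts$ is twice the Hodge rotation of the trace-free Hessian of $f$.

We have $\dv Q=-2\,d(xy)$, $\langle dz,d(xy)\rangle=-2xyz$ and $\tilde\nabla^2z=-z\ts$. Hence $\dv\dv(zQ)=12xyz+8xyz$. The integral therefore equals
\[
10\int_{S^2}x^2y^2z^2=10\cdot\frac{4\pi}{105}=\frac{8\pi}{21}.\qedhere
\]
\end{proof}

\begin{theorem}\label{ambiguous}
In case (II), $C(r)=J(r)=0$ for all large $r$. For $d\in\R$, the spheres $F_r=r\tX+d\,r^{2q-1}\partial_3$ satisfy
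\[
\lim_{r\to\infty}J(F_r)=\Big(0,0,\frac{\lambda^2d}{21}\Big).
\]
If $q<\frac34$, they are the coordinate spheres of a chart of rate $\min(q,2-2q)$, and this limit is the total angular momentum in that chart. For $q\le\frac23$ the new chart has rate $q$.
\end{theorem}

\begin{proof}
The data are invariant under $\dagger$. So $L=0$ on $S_r$, for every observer in Proposition \ref{reduced}. Scale by $r$ and apply Lemma \ref{cubic} with $\epsilon=\lambda r^{-q}$, integrating from $0$ to $s=d\,r^{2q-2}$. With the observer $\partial_0$ we obtain
\[
L^{12}(F_r)=r^2\epsilon^2s\Big(\frac1{21}+o(1)\Big)\longrightarrow\frac{\lambda^2d}{21}.
\]
By Proposition \ref{variation} with $\Xi=O(r^{2q-1})$, the optimal pair of $F_r$ has $T=\partial_0+O(r^{-1})$ and $L=O(1)$. Passing from $\partial_0$ to this observer changes $L$ by $O(r^2\epsilon^2r^{-1})=o(1)$, by Proposition \ref{reduced}(2). Hence $J_3(F_r)$ has the stated limit. The rotation by $\pi$ about the third axis shows that $J_1=J_2=0$.

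Define a chart $x'$ near infinity by $x=x'+d\,|x'|^{2q-1}\partial_3$. Its Jacobian is the identity plus $O_6(r^{2q-2})$, which gives the stated rate. Its coordinate spheres are the $F_r$. The normalizations in the two charts differ by a translation, which does not change $J$.
\end{proof}

Thus the order $o(r^{2q-1})$ in Theorem \ref{invariance} is optimal for every $q<1$. The condition $2q+q'>2$ in Corollary \ref{charts} cannot be relaxed to allow equality.

\section{Conclusion}

The conserved quantities of \cite{CWY} behave as follows at spatial infinity.

1. They are defined on all large almost round spheres whenever $g-\delta=o(r^{-1/2})$, $k=o(r^{-3/2})$, the matter is $o(r^{-3})$ and the ADM energy-momentum is future timelike.

2. In this whole range they obey the dynamical formulas, for every bounded lapse and shift.

3. In vacuum their limits are finite when $q+q'>2$. The angular momentum may be infinite when $q+q'=2$, even for $q=1$.

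4. The total angular momentum is independent of the chart for rates above $\frac23$, and in general not for rates up to $\frac23$.

We have not tried to minimize the number of derivatives. Our uniqueness statement is local, and we do not claim that the optimal embeddings minimize the quasi-local energy globally.

\appendix
\section{The linearized isometric embedding equation}

The map $X\mapsto X^*\eta$ appears to lose a derivative. The loss is avoided by an observation going back to Nirenberg \cite{Nirenberg}: the curvature of an induced metric involves only second derivatives of the embedding. Let $\tilde\epsilon$ be the area form of $S^2$. For a symmetric tensor $\varsigma$ put $\mathcal D\varsigma=\tilde\epsilon^{ac}\tilde\epsilon^{bd}\tilde\nabla_c\tilde\nabla_d\varsigma_{ab}$. Let $\mathcal S$ be the Banach space of $\varsigma\in C^{7/2}$ with $\mathcal D\varsigma\in C^{5/2}$, with the graph norm.

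\begin{lemma}\label{Weyl}
\begin{enumerate}
\item The map $(w,u,v)\mapsto w(du\otimes dv+dv\otimes du)$ is bounded and trilinear from $(C^{9/2})^3$ to $\mathcal S$.
\item The map $Y\mapsto2\,d\tX\cdot dY$ from $C^{9/2}(S^2,\R^3)$ to $\mathcal S$ is onto. Its kernel consists of the infinitesimal Euclidean motions.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\mathcal D(du\otimes dv+dv\otimes du)$, each third derivative of $u$ or $v$ is antisymmetrized in two of its indices. It therefore vanishes or reduces to a curvature term. What remains involves at most second derivatives, so it lies in $C^{5/2}$. Multiplication by $w$ adds terms with at most two derivatives of $w$ and at most one derivative of the tensor. These also lie in $C^{5/2}$.

(2) For $Y=V+w\tX$ with $V$ tangential, the image is $\Lie_V\ts+2w\ts$. The conformal Killing operator on $S^2$ is elliptic. It is onto the trace-free tensors, since $S^2$ carries no non-zero trace-free and divergence free tensor. Given $\varsigma\in\mathcal S$, we can therefore find $V\in C^{9/2}$ and $w\in C^{7/2}$ with $\Lie_V\ts+2w\ts=\varsigma$.

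By (1), $\Lie_V\ts=2\,d\tX\cdot dV$ lies in $\mathcal S$. Hence $\tilde\Delta w=\mathcal D(w\ts)\in C^{5/2}$, and $w\in C^{9/2}$ by the Schauder estimates. The kernel is parametrized by the six-dimensional space of conformal Killing fields, so it is the space of infinitesimal Euclidean motions.
\end{proof}

\end{document}
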